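\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem*{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Df}{Definition}
\newtheorem{Rmk}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mot}{\mathcal{M}}

\title{A short proof of the going down theorem for Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Let $N$ be a direct summand of the Chow motive, with coefficients in a finite field, of a geometrically split, geometrically integral variety which satisfies Rost nilpotence. De Clercq's going down theorem gives conditions under which an outer summand shared by $N$ and another motive over a field extension yields one over the base field. We give a short proof of this theorem. The two morphisms which split off the summand are descended independently, one keeping its effect on the bottom of $N$ and the other on the top. A single congruence then shows that a power of their composite defines an outer summand.

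\section*{Introduction}

We fix a base field $F$ and a finite field $\FF$. Varieties are smooth and projective, and all Chow groups $\Ch(X)$ and motives $\Mot(X)$ have coefficients in $\FF$. The colimit of the groups $\Ch(X_L)$ over the field extensions $L/F$ is written $\Ch(\overline{X})$; two cycles have the same image there when they agree over a large enough field. The elements coming from $\Ch(X_L)$ are said to be \emph{$L$-rational}.

A motive is \emph{split} if it is a finite direct sum of Tate motives, and $X$ is \emph{geometrically split} if $\Mot(X)$ splits over an algebraic closure of $F$. The \emph{Rost nilpotence principle} for $X$ asks that, for all extensions $L/E/F$, an endomorphism of $\Mot(X)_E$ which vanishes over $L$ be nilpotent. Projective homogeneous varieties under semisimple groups have both properties \cite{CGM}.

Vishik gave in \cite[Theorem 4.15]{Vis} a criterion for splitting off a summand from the motive of a quadric. To replace it for more general varieties, Karpenko proved a descent result for the upper summand of $\Mot(X)$ \cite[Proposition 4.6]{hoi}. De Clercq extended that result from $\Mot(X)$ to its direct summands, first to those which stay indecomposable over the extension \cite{DC0} and then in the following form. (Outer summands are defined in Section \ref{summands}.)

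\begin{Thm}[{\cite[Theorem 1]{DC}}]\label{main}
Let $X$ be a geometrically split, geometrically integral $F$-variety satisfying the Rost nilpotence principle, and let $Y$ be any $F$-variety. Let $N$ be a direct summand of $\Mot(X)$ and $M$ a twist of a direct summand of $\Mot(Y)$. Suppose that, for some field extension $E/F$,
\begin{enumerate}
\item the $E(X)$-rational elements of $\Ch(\overline{X\times Y})$ are all $F(X)$-rational;
\item some indecomposable outer direct summand of $N_E$ is a direct summand of $M_E$.
\end{enumerate}
Then some outer direct summand of $N$ is a direct summand of $M$.
\end{Thm}

The aim of this note is a simpler proof of Theorem \ref{main}. Assumption 2 provides morphisms $\alpha:N_E\to M_E$ and $\beta:M_E\to N_E$, which have to be replaced by morphisms $f$ and $g$ defined over $F$. The proofs known to us \cite{hoi,DC0,DC} work in two rounds, the second depending on the first. In \cite{DC} one constructs $f$, follows its K\"unneth components through several compositions, and builds from it a new projector and a new $\beta$. The Krull--Schmidt property shows that this projector is still outer, and the whole procedure is then repeated on the duals.

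Two observations shorten this. The first is that all we need to know about $f$ comes from the fact that two sections of the projection $N\otimes\Mot(X)\to N$ agree on the bottom Chow group of $N$. This removes the computations with cycles. The second is that $f$ and $g$ need not be adapted to each other. Their composite is in any case congruent to $\beta\circ\alpha$ modulo the sum of two ideals, attached to the bottom and to the top of $N$, and indecomposability keeps $\beta\circ\alpha$ out of that sum. This removes the intermediate projector, the second round and the Krull--Schmidt property.

The other ingredients are not new. The morphism $f$ of Lemma \ref{descent} is the one De Clercq constructs in \cite{DC0,DC}, and for $N=\Mot(X)$ the idea of comparing $f$ with $\alpha$ on the generic point is in Karpenko's proof. Both authors treat $\beta$ by duality. Lemma \ref{power} is \cite[Corollary 2.2]{upper}, and Lemma \ref{rosenberg} is Rosenberg's lemma from modular representation theory (see \cite{Ros} and \cite[\S4]{The}). We prove all the lemmas, assuming only the basic formalism of Chow motives.

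The special case below, recorded in \cite{DC}, is the one used by Garibaldi, Petrov and Semenov \cite{GPS} for groups of inner type $E_6$.

\begin{coroll}
Let $N$ and $M$ be direct summands of the motives of projective homogeneous $F$-varieties $X$ and $Y$ respectively. If $Y(F(X))\neq\emptyset$ and $N_{F(Y)}$ is an indecomposable direct summand of $M_{F(Y)}$, then $N$ is a direct summand of $M$.
\end{coroll}
\begin{proof}
Take $E=F(Y)$. A projective homogeneous variety with a rational point is rational, so $E(X)/F(X)$ is purely transcendental and assumption 1 holds. Let $e\in\End(N)$ be the projector of the summand given by Theorem \ref{main}. As $N_E$ is indecomposable, $e_E$ is the identity. The projector $1_N-e$ is then nilpotent, hence zero.
\end{proof}

\section{Chow motives}

We use the category of Chow motives of \cite[\S\S63--65]{EKM}. It is an additive tensor category in which projectors have images. The functor $\Mot$ is covariant, $\Mot(X)\otimes\Mot(Y)=\Mot(X\times Y)$, and for equidimensional $X$
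$$\Hom(\Mot(X)[i],\Mot(Y)[j])=\Ch_{\dim X+i-j}(X\times Y).$$
The image of a projector $\pi\in\End(\Mot(X))$ is written $(X,\pi)$. Transposition of correspondences gives an involutive contravariant functor $\dag$, with $\Mot(X)[i]^\dag=\Mot(X)[-\dim X-i]$. These structures commute with extension of the base field.

The Tate motives are the $\FF[i]=\Mot(\Spec F)[i]$, and for any motive $M$ we put
$$\Ch_i(M)=\Hom(\FF[i],M),\qquad \Ch^i(M)=\Hom(M,\FF[i]).$$
Composition makes the first group a left module and the second a right module over $\End(M)$. The group $\Hom(\FF[i],\FF[j])$ is $\FF$ if $i=j$ and zero otherwise, so split motives form a category equivalent to that of finite-dimensional graded $\FF$-vector spaces. In particular, their direct summands are split and their endomorphism rings are finite.

\begin{lemma}\label{spread}
Let $X$ be an integral $F$-variety, $K=F(X)$, and $\eta:\FF\to\Mot(X)_K$ the morphism induced by the generic point, viewed as a $K$-point of $X$. For any motives $N$ and $M$ over $F$, each morphism $N_K\to M_K$ has the form $h_K\circ(1\otimes\eta)$ for some $h:N\otimes\Mot(X)\to M$.
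\end{lemma}
\begin{proof}
The map $h\mapsto h_K\circ(1\otimes\eta)$ is additive and natural in $N$ and $M$, so we may take $N=\Mot(Z)[i]$ and $M=\Mot(Y)[j]$. Composing with the graph of a morphism is pulling back along it \cite[Proposition 62.4(2)]{EKM}. Our map is therefore a graded component of the restriction
$$\Ch(Z\times X\times Y)\longrightarrow\Ch((Z\times Y)_K)$$
to the generic fibre of the projection to $X$. It is onto, since an integral closed subscheme of that fibre is the restriction of its closure.
\end{proof}

\section{Outer summands of geometrically split varieties}\label{summands}

In this section $X$ is as in Theorem \ref{main} and $N=(X,\pi)$ is a non-zero direct summand of $\Mot(X)$. A \emph{splitting field} is an extension $L/F$ over which $\Mot(X)$ is split.

\medskip
\noindent\textbf{The bottom and the top.} Over a splitting field $L$ the motive $N_L$ is split, and it is non-zero by the nilpotence principle. The least and the greatest $i$ for which $\FF[i]$ occurs in $N_L$ do not depend on $L$. They are the \emph{bottom} $b$ and the \emph{top} $t$ of $N$.

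\begin{Df}[\cite{DC}]
Let $L/E/F$ be extensions, with $L$ a splitting field. A direct summand $P$ of $N_E$ is \emph{upper} if $\FF[b]$ occurs in $P_L$, \emph{lower} if $\FF[t]$ occurs in $P_L$, and \emph{outer} if both occur.
\end{Df}

\begin{Rmk}\label{ideals}
Consider the sets
\begin{align*}
I&=\{u\in\End(N_E):\ u_L\circ v=0\text{ for all }v\in\Ch_b(N_L)\},\\
J&=\{u\in\End(N_E):\ w\circ u_L=0\text{ for all }w\in\Ch^t(N_L)\}.
\end{align*}
They are annihilators of modules, hence two-sided ideals. If $P$ is the image of a projector $e\in\End(N_E)$, then $\Ch_b(P_L)=e_L\circ\Ch_b(N_L)$ and $\Ch^t(P_L)=\Ch^t(N_L)\circ e_L$. So $P$ is outer if and only if $e\notin I$ and $e\notin J$.
\end{Rmk}

\noindent\textbf{Projectors.} The next lemma is where the finiteness of $\FF$ is used.

\begin{lemma}\label{power}
For any extension $E/F$, each $u\in\End(N_E)$ has a positive power which is a projector.
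\end{lemma}
\begin{proof}
Let $L\supset E$ be a splitting field. As $\End(N_L)$ is finite, $u_L^i=u_L^j$ for some $i>j\geq1$. Then $u^i-u^j$ is nilpotent, so $u$ is algebraic over $\FF$ and generates a finite ring. Hence $u^a=u^{a+c}$ for some $a,c\geq1$, and $u^{ac}$ is a projector.
\end{proof}

\begin{lemma}\label{rosenberg}
Let $\kappa\in\End(N_E)$ be a projector with indecomposable image, and let $I,J$ be two-sided ideals of $\End(N_E)$. If $\kappa\in I+J$, then $\kappa\in I$ or $\kappa\in J$.
\end{lemma}
\begin{proof}
Choose $u\in I$ with $u\equiv\kappa\pmod J$. By Lemma \ref{power}, some positive power $q$ of $\kappa\circ u\circ\kappa$ is a projector. We still have $q\in I$ and $q\equiv\kappa\pmod J$. Since $q$ defines a direct summand of the image of $\kappa$, either $q=\kappa$ and $\kappa\in I$, or $q=0$ and $\kappa\in J$.
\end{proof}

\noindent\textbf{Proof of the going down theorem.} We first show that a morphism defined over $F(X)$ can be replaced by one defined over $F$ without changing its effect on one end of $N$.

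\begin{lemma}\label{descent}
Let $M$ be any motive over $F$, let $K=F(X)$, and let $L\supset K$ be a splitting field.
\begin{enumerate}
\item[(a)] For each $\alpha:N_K\to M_K$ there is $f:N\to M$ such that $f_L\circ v=\alpha_L\circ v$ for all $v\in\Ch_b(N_L)$.
\item[(b)] For each $\beta:M_K\to N_K$ there is $g:M\to N$ such that $w\circ g_L=w\circ\beta_L$ for all $w\in\Ch^t(N_L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\varepsilon:\Mot(X)\to\FF$ and $\Delta:\Mot(X)\to\Mot(X)\otimes\Mot(X)$ be induced by the structure morphism and the diagonal of $X$. Since $\varepsilon_K\circ\eta=1$ and $(1\otimes\varepsilon)\circ\Delta=1$, the morphism
$$p=1\otimes\varepsilon:\ N\otimes\Mot(X)\longrightarrow N$$
has the section $1\otimes\eta$ over $K$ and the section $s=(\pi\otimes1)\circ\Delta\circ\pi$ over $F$.

As $X_L$ is integral, $\varepsilon_L$ is a basis of $\Ch^0(X_L)$. Hence $\Mot(X)_L=\FF\oplus T$, where $\varepsilon_L$ is the first projection and $T$ is a sum of motives $\FF[i]$ with $i>0$. Thus $p_L$ is the projection $N_L\oplus(N_L\otimes T)\to N_L$. Only twists greater than $b$ occur in $N_L\otimes T$, so $p_L$ is injective on $\Ch_b$. Its two sections therefore agree on $\Ch_b$:
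$$s_L\circ v=(1\otimes\eta)_L\circ v\qquad\text{for all }v\in\Ch_b(N_L).$$
Write $\alpha=h_K\circ(1\otimes\eta)$ by Lemma \ref{spread}, and take $f=h\circ s$.

(b) Let $d=\dim X$. The involutive contravariant functor $D=(-)^\dag[d]$ sends $\FF[i]$ to $\FF[d-i]$. It sends $N$ to the direct summand $(X,{}^t\pi)$ of $\Mot(X)$, whose bottom is thus $d-t$. Apply (a) to $D\beta:(DN)_K\to(DM)_K$, and take $g=Df$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By assumption 2 there are $\alpha:N_E\to M_E$ and $\beta:M_E\to N_E$ such that $\kappa=\beta\circ\alpha$ is a projector whose image is indecomposable and outer. By assumption 1, applied to $\alpha$ and ${}^t\beta$, there is a splitting field $L\supset E(X)$ such that the cycles $\alpha_L$ and $\beta_L$ come from $K=F(X)$. Taking homogeneous components and composing with the projectors of $N$ and $M$, we see that they come from morphisms $N_K\to M_K$ and $M_K\to N_K$. Let $f:N\to M$ and $g:M\to N$ be obtained from these by Lemma \ref{descent}.

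With $I$ and $J$ as in Remark \ref{ideals}, we have
$$(g\circ f)_E-\kappa\ =\ \underbrace{g_E\circ(f_E-\alpha)}_{\in\,I}\ +\ \underbrace{(g_E-\beta)\circ\alpha}_{\in\,J}.$$
By Lemma \ref{power}, $e=(g\circ f)^n$ is a projector for some $n\geq1$, and then
$$e_E\equiv\kappa^n=\kappa\pmod{I+J}.$$
The image of $\kappa$ is outer, so $\kappa$ lies in neither $I$ nor $J$, and Lemma \ref{rosenberg} gives $\kappa\notin I+J$. Hence $e_E\notin I+J$, and $P=(X,e)$ is an outer direct summand of $N$ by Remark \ref{ideals}.

Finally, the composite of $f\circ e:P\to M$ and $e\circ(g\circ f)^{n-1}\circ g:M\to P$ is $e^3=e=1_P$. So $P$ is a direct summand of $M$.
\end{proof}

\section{Motivic decompositions and upper motives}

In the study of motivic decompositions one wants the summand in Theorem \ref{main} to be indecomposable, and the proof gives this too. By the nilpotence principle non-zero summands of $N$ stay non-zero over $L$, so $e$ is a finite sum of orthogonal projectors $e_1,\dots,e_r$ with indecomposable images. Since $e_E\notin I+J$, we have $(e_k)_E\notin I+J$ for some $k$. Then $(X,e_k)$ is an indecomposable outer direct summand of $N$, and a direct summand of $M$.

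For $N=\Mot(X)$ this summand is the upper motive of $X$. When $E(X)/F(X)$ is purely transcendental, we thus recover Karpenko's result \cite[Proposition 4.6]{hoi} for coefficients in $\FF$.

\end{document}
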